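\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PG}{P^{Gib}}
\DeclareMathOperator{\Div}{div}

\title[Lifshitz tails and crystallization]{Lifshitz tails and crystallization for Schr\"odinger operators with hard-core Gibbs point processes}
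\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integrated density of states (IDS) $N(E)$ is studied at the bottom of the spectrum for Schr\"odinger operators in dimensions $d=2,3$ with identical, possibly singular, wells at the points of a hard-core Gibbs point process. The well is assumed to be radial, to have short range and to bind an electron, and the diameter of the core is assumed to be large. It is shown that, among all packings, the lowest spectral edge $E_*$ is attained by the triangular lattice when $d=2$ and by the hexagonal close packing when $d=3$, and by no other periodic packing. The Lifshitz law $\log N(E_*+\veps)\sim-\alpha\,\veps^{-d/2}|\log\veps|$ is then proved, with an explicit constant $\alpha$, for every activity and every stationary Gibbs measure. The dominant contribution comes from rare ellipsoidal crystals with a single orientation. The almost sure asymptotics of the principal eigenvalue in a large box are also determined.
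\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$. A standard one-electron model of a liquid or an amorphous solid is the operator
\begin{equation}
H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{x\in\omega}V(\,\cdot-x),
\end{equation}
on $L^2(\R^d)$. Identical atoms with \emph{single-site potential} $V$ sit at the points of a random set $\omega$. The \emph{integrated density of states (IDS)} $N(E)$ is the number of eigenvalues below $E$ per unit volume (see Section \ref{sec:FV}). According to Lifshitz \cite{Lifshitz}, its behavior at the bottom of the spectrum is governed by the most likely of the rare arrangements of atoms that produce a low eigenvalue.

Two kinds of arrangement are well understood. If $V\geq0$ has short range, the best arrangement is an empty ball, and
\begin{equation}
\log N(E)\sim-cE^{-d/2}\quad(E\downarrow0).
\end{equation}
This is classical for a Poisson point process \cite{DV,Pastur}, and Sznitman \cite{Sznitman} treated Gibbs point processes. If $V$ is attractive and the atoms may overlap, the spectrum is unbounded below, and the best arrangement consists of piles of atoms. The decay of $N(E)$ as $E\to-\infty$ was studied for a Poisson point process by Pastur \cite{Pastur} and by Klopp and Pastur \cite{KP}, and for Gibbs point processes by Nakagawa \cite{N1,N2}. The papers \cite{KP,N2} allow singular potentials such as the screened Coulomb potential.

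Real atoms are attractive and cannot overlap, so neither picture applies to them. Suppose that the points of $\omega$ are at least a distance $a$ apart. It is observed in \cite[Section 5.1]{N2} that the spectrum is then bounded below, so that $N(E)$ vanishes for very negative $E$. To our knowledge, neither the position of the resulting band edge nor its Lifshitz exponent has been determined. To locate the edge one must minimize $\inf\sigma(H_\omega)$ over all sphere packings. This is a crystallization problem, and the operator is not monotone in the positions of the atoms.

In this paper, we solve both problems when $V$ is a radial short-range potential with a bound state and $a$ is large. Let $\cL$ be the triangular lattice if $d=2$ and the hexagonal close packing (hcp) if $d=3$, with nearest-neighbor distance $a$. Put $E_*=\inf\sigma(H_\cL)$. We first prove that
\begin{equation}
\inf\sigma(H_\omega)\geq E_*\quad\text{for every packing }\omega,
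\end{equation}
and that a periodic packing gives equality only if it is congruent to $\cL$ (Corollary \ref{cor:cryst}). In particular, the face-centered cubic packing is not optimal. We then determine the leading term of the IDS (Theorem \ref{thm:IDS}). In three dimensions it reads
\begin{equation}\label{eq:intro}
\log N(E_*+\veps)\sim-\frac{4\sqrt2\,\pi^4\sqrt{\det A}}{a^3}\;\veps^{-3/2}|\log\veps|\quad(\veps\downarrow0),
\end{equation}
where $A$ is the effective kinetic tensor of the crystal at its band edge. No smallness or uniqueness condition is imposed on the Gibbs point process. Thus \eqref{eq:intro} holds for hard spheres at every activity, with the same constant.

The arrangement responsible for \eqref{eq:intro} is of a third kind. Conditioned on the presence of a low eigenvalue, the atoms form a nearly perfect crystal, with one orientation, which fills an ellipsoid of diameter of order $\veps^{-1/2}$ (Theorem \ref{thm:shape}). This happens even in a dilute gas. Each atom of the crystal must be placed with precision about $\veps$, which explains the logarithm.

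The closest earlier results concern models with an underlying lattice. For the random displacement model, Baker, Loss and Stolz \cite{BLS} found the optimal configuration using reflection symmetry and Neumann bracketing on the lattice cells, and Lifshitz-type upper bounds were proved in \cite{KN,KLNS}. Sharp constants, including logarithmic factors, are known for independent potentials on $\Z^d$ \cite{BK}. In our model there are no cells, and both the crystal and its orientation have to emerge. For classical energies, crystallization has been derived from kissing configurations and rigidity in \cite{HR,Theil,FT}, and we borrow this idea. In three dimensions we rely on the theorem of Hales \cite{Hales} on packings with kissing number twelve.

The main step is to construct, for every packing, a positive supersolution of $(H_\omega-E_*)u=0$ whose excess controls the local distance to the crystal \emph{linearly} (Theorem \ref{thm:super}). It is built from a multiple scattering expansion of Korringa--Faddeev type. We then use the ground state representation, as in \cite{KS}, and homogenization. The remaining argument combines the Faber--Krahn inequality with a union bound, in the spirit of \cite{DV,Sznitman}. Here the Faber--Krahn inequality has to be proved for polycrystals.

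Section \ref{sec:GPP} introduces hard-core Gibbs point processes, and Section \ref{sec:FV} compares the IDS with a principal eigenvalue in a box. Section \ref{sec:geom} contains the rigidity estimates for close packings. The crystallization theorem is stated and proved in Section \ref{sec:cryst}, and the results on the IDS in Section \ref{sec:IDS}.

\section{Gibbs point process}\label{sec:GPP}

\subsection{Definition and notation}

We write $B(x,R)$ for the open ball of radius $R$ and $\Lambda_L(x)$ for the open cube of side $L$ centered at $x$, and $\Lambda_L=\Lambda_L(0)$. For $a>0$, let
\[
\cC_a=\{\omega\subset\R^d\mid |x-y|\geq a\text{ for all distinct }x,y\in\omega\}.
\]
Elements of $\cC_a$ are called \emph{packings}, and their points are called \emph{atoms}. We set $\omega_\Lambda=\omega\cap\Lambda$ and let $P^{Poi}_\Lambda$ be the law of the Poisson point process of intensity one on $\Lambda$.

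Let $U$ be a measurable function on finite configurations with values in $\R\cup\{+\infty\}$. We assume the following conditions.
\begin{description}
\item[(U1)] $U(\omega)=\sum_{\eta\subset\omega}\Phi(\eta)$, where $\Phi$ is translation invariant, $\Phi(\emptyset)=0$, and $\Phi$ vanishes on sets whose diameter exceeds some fixed number.
\item[(U2)] $U(\omega)<+\infty$ if and only if $\omega\in\cC_a$, and $|U(\omega\cup\{x\})-U(\omega)|$ is bounded uniformly over finite $\omega\cup\{x\}\in\cC_a$.
\end{description}
For a bounded set $\Lambda$, a finite $\eta\subset\Lambda$ and $\gamma\in\cC_a$, put $U_{\Lambda,\gamma}(\eta)=U(\eta\cup\gamma')-U(\gamma')$. Here $\gamma'$ is the part of $\gamma_{\Lambda^c}$ within the interaction range of $\Lambda$. Define
\[
dP^{Gib}_{\Lambda,\gamma}=Z_{\Lambda,\gamma}^{-1}\,e^{-U_{\Lambda,\gamma}}\,dP^{Poi}_\Lambda ,
\]
where $Z_{\Lambda,\gamma}$ is the normalizing constant.

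\begin{definition}
A probability measure $\PG$ on $\cC_a$ is a \emph{Gibbs measure} for $U$ if, for every bounded Borel set $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ is $P^{Gib}_{\Lambda,\omega}$.
\end{definition}

Stationary Gibbs measures exist (see, e.g., \cite{Dereudre}). From now on $\PG$ is any one of them.

\begin{example}[Hard spheres]
For $z>0$, let $U(\omega)=-\#\omega\log z$ on $\cC_a$ and $U=+\infty$ elsewhere. This is the hard-sphere gas with activity $z$. Conditions \textbf{(U1)} and \textbf{(U2)} still hold if we add a bounded pair interaction of finite range and of either sign.
\end{example}

\subsection{Properties of the Gibbs point process}

Apart from stationarity, we use only the following fact.

\begin{lemma}\label{lem:density}
There is $C>0$ such that, for every cube $\Lambda$ with $|\Lambda|\geq1$ and every $\gamma\in\cC_a$, the density of $P^{Gib}_{\Lambda,\gamma}$ with respect to $P^{Poi}_\Lambda$ is at most $e^{C|\Lambda|}$. It is at least $e^{-C|\Lambda|}$ at every $\eta$ with $\eta\cup\gamma_{\Lambda^c}\in\cC_a$.
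\end{lemma}

\begin{proof}
Such an $\eta$ has at most $C|\Lambda|$ points, so $|U_{\Lambda,\gamma}(\eta)|\leq C|\Lambda|$ by \textbf{(U2)}. For all other $\eta$ the density is zero. Finally, $e^{-|\Lambda|}\leq Z_{\Lambda,\gamma}\leq e^{C|\Lambda|}$, where the lower bound comes from $\eta=\emptyset$.
\end{proof}

\section{Finite-volume approximation}\label{sec:FV}

The single-site potential satisfies the following conditions throughout.
\begin{description}
\item[(V1)] $V\in L^2(\R^d)$ is real and radial, and $|V(x)|\leq Ce^{-m|x|}$ for $|x|\geq r_0$, for some $C,m,r_0>0$.
\item[(V2)] $\inf\sigma(-\Delta+V)=-\kappa^2$ with $0<\kappa<m/2$.
\end{description}
No sign condition is imposed on $V$.

\begin{example}
Every compactly supported radial $V\in L^2$ with a negative eigenvalue satisfies \textbf{(V1)} and \textbf{(V2)}. In $d=3$, the screened Coulomb potential $-Ze^{-|x|}/|x|$ satisfies them for $Z$ in a nonempty interval above the binding threshold, since $\kappa$ is continuous in $Z$.
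\end{example}

For $\omega\in\cC_a$, the potential $V_\omega$ is uniformly locally in $L^2$, with a bound independent of $\omega$. Hence $H_\omega$ is self-adjoint on $H^2(\R^d)$, and $H_\omega\geq-\frac12\Delta-C$. For a cube $\Lambda$, let $\lambda_\omega(\Lambda)$ be the lowest Dirichlet eigenvalue of $H_\omega$ on $\Lambda$, and let $n_\omega(\Lambda,E)$ be the number of Dirichlet eigenvalues not exceeding $E$. By superadditivity,
\[
\tilde N(E)=\lim_{L\to\infty}L^{-d}\int n_\omega(\Lambda_L,E)\,d\PG=\sup_{L>0}L^{-d}\int n_\omega(\Lambda_L,E)\,d\PG
\]
exists. The IDS is $N(E)=\tilde N(E+0)$. If $\PG$ is ergodic, this is the usual almost sure IDS \cite{PF}.

\begin{lemma}\label{lem:IMS}
There are constants $C_0,C>0$ such that the following hold for all $L\geq1$.
\begin{enumerate}
\item[\textbf{(a)}] For every cube $\Lambda$, we have $\lambda_\omega(\Lambda)\geq\min_y\lambda_\omega(\Lambda_L(y))-C_0L^{-2}$. The minimum is over those $y\in\frac L2\Z^d$ for which $\Lambda_L(y)$ meets $\Lambda$.
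\item[\textbf{(b)}] For $E\leq0$,
\[
L^{-d}\PG\big(\lambda_\omega(\Lambda_L)\leq E\big)\leq N(E)\leq C\,\PG\big(\lambda_\omega(\Lambda_L)\leq E+C_0L^{-2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\chi_y$ supported in $\Lambda_L(y)$ with $\sum_y\chi_y^2=1$ and $\sum_y|\nabla\chi_y|^2\leq C'L^{-2}$. The map $\psi\mapsto(\chi_y\psi)_y$ is an isometry. The IMS formula and the min-max principle therefore give
\[
n_\omega(\Lambda,E)\leq\sum_yn_\omega(\Lambda_L(y),E+C'L^{-2}).
\]
This proves \textbf{(a)}. Now take expectations and let $\Lambda$ increase to $\R^d$. Since $n_\omega(\Lambda_L,C'+1)\leq CL^d$ and $N(E)\leq\tilde N(E+L^{-2})$, we obtain the upper bound in \textbf{(b)} with $C_0=C'+1$. The lower bound follows from the formula for $\tilde N$ as a supremum.
\end{proof}

\section{Close packings}\label{sec:geom}

In this section $a=1$, and constants depend only on $d$ unless stated otherwise. Put $\tau=6$ if $d=2$ and $\tau=12$ if $d=3$.

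A \emph{close packing} in $\R^2$ is a triangular lattice of side one. A close packing in $\R^3$ is a stack of such lattices in parallel planes at spacing $\sqrt{2/3}$, each resting in the hollows of the previous one. It is the hexagonal close packing when every layer is \emph{aligned} with, that is, lies directly above, the layer two steps below. As in the introduction, $\cL$ is a fixed triangular lattice or hexagonal close packing. It is periodic, and its symmetries act transitively on it. A \emph{copy} is an image of $\cL$ under an isometry. The set of copies is compact under local convergence.

We use the following known facts.
\begin{description}
\item[(F1)] In a packing, an atom has at most $\tau$ atoms at distance one \cite{Leech}.
\item[(F2)] A nonempty packing in which every atom has $\tau$ atoms at distance one is a close packing. This is elementary for $d=2$. For $d=3$ it is Fejes T\'oth's conjecture, proved with computer assistance by Hales \cite{Hales}; see also \cite{BS}.
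\item[(F3)] A close packing is the vertex set of a face-to-face tiling by equilateral triangles, or by regular tetrahedra and octahedra, with unit edges. Every point of $\R^d$ is within $1/\sqrt2$ of it.
\item[(F4)] In a close packing, the atoms at positive distance less than $\sqrt3$ from a given atom are the following. If $d=2$, there are six at distance $1$. If $d=3$, there are twelve at distance $1$, six at distance $\sqrt2$, and $j\in\{0,1,2\}$ at distance $\sqrt{8/3}$. Here $j$ is the number of layers two steps away that are aligned with the layer of the given atom.
\end{description}
Note that $\sqrt{8/3}<1.64$ and $\sqrt3>1.73$. For $d=3$, we call an atom of an arbitrary packing \emph{faulted} if fewer than $20$ other atoms lie within distance $1.7$ of it. For $d=2$, no atom is faulted.

Two sets are \emph{$s$-close in $B$} if every point of either set that lies in $B$ is within distance $s$ of the other set.

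\begin{lemma}\label{lem:kiss}
There is $c_0>0$ such that the following holds for every atom $x$ of a packing. At most $\tau$ other atoms are within $1+c_0$ of $x$. If there are $\tau$ of them and $|y-x|\geq1$, then one of them, $x'$, satisfies $|x'-y|\leq|x-y|-c_0$.
\end{lemma}

\begin{proof}
The first assertion follows from \textbf{(F1)} and compactness. Let $p$ be the point of the segment $[x,y]$ at distance one from $x$. If $c_0$ is small, one of the $\tau$ atoms is within $1-c_0$ of $p$. Otherwise, letting $c_0\to0$ and adding $p$, we would contradict \textbf{(F1)}. This atom has the required property.
\end{proof}

\begin{lemma}\label{lem:copies}
There are $R_0,s_0,C>0$ with the following property. If two copies $\cL',\cL''$ are $s$-close in $B(x,R_0)$ and $s\leq s_0$, then $\cL''=\Psi\cL'$ for an isometry $\Psi$ with $|\Psi z-z|\leq Cs(1+|z-x|)$ for all $z\in\R^d$.
\end{lemma}

\begin{proof}
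Take $x=0$. Suppose that the copies $\Psi_j'\cL$ and $\Psi_j''\cL$ are $1/j$-close in $B(0,j)$. By periodicity and compactness we may assume that $\Psi_j'\to\Psi'$ and $\Psi''_j\to\Psi''$. Then $\Psi'\cL=\Psi''\cL$. The isometry $\Psi_j''(\Psi'')^{-1}\Psi'(\Psi_j')^{-1}$ maps the first copy to the second and tends to the identity.

Hence, for large $R_0$ and small $s_0$, we have $\cL''=\Psi\cL'$ with $|\Psi z-z|\leq1/5$ on $B(0,3)$. For $z\in\cL'\cap B(0,3)$, the point $\Psi z$ is then the point of $\cL''$ nearest to $z$, so $|\Psi z-z|\leq s$. These points $z$ include the vertices of a regular unit simplex, and $\Psi$ is affine.
\end{proof}

\begin{lemma}\label{lem:local}
For every $R>0$ there are $n\geq R$ and $C,\veps_0>0$, depending on $R$, with the following property. Let $x\in\omega\in\cC_1$ and $0\leq\veps\leq\veps_0$. If every atom in $B(x,n)$ has $\tau$ other atoms within $1+\veps$, then $\omega$ is $C\veps$-close in $B(x,R)$ to a close packing containing $x$.
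\end{lemma}

\begin{proof}
Suppose not. Then there are packings $\omega_j\ni0$ and numbers $\veps_j\leq j^{-2}$ which satisfy the hypothesis with $n=j$ and violate the conclusion with $C=j$. By \textbf{(F2)}, a subsequence converges locally to a close packing $\mathcal B$.

Let $\mathcal P$ be the set of vertices of those tiles of $\mathcal B$ that meet $B(0,R+1)$. Each $p\in\mathcal P$ is the limit of points $p_j\in\omega_j$, and for large $j$ these include all of $\omega_j\cap B(0,R)$. The $\tau$ atoms within $1+\veps_j$ of $p_j$ must converge to the $\tau$ neighbors of $p$. Hence $1\leq|p_j-p'_j|\leq1+\veps_j$ for every edge $\{p,p'\}$ of these tiles.

Each tile is infinitesimally rigid as a bar framework \cite{Dehn}. Two infinitesimal rigid motions that agree on a facet are equal, and the tiles meeting a ball are connected through facets. So the differential at $\mathcal P$ of the map that assigns to a configuration its edge lengths vanishes only on infinitesimal rigid motions. On a slice transversal to the rigid motions, this map is therefore an immersion. It follows that there are isometries $\Psi_j\to\mathrm{id}$ with $\Psi_j0=0$ and $|p_j-\Psi_jp|\leq C\veps_j$ for all $p\in\mathcal P$, where $C$ is independent of $j$. This is a contradiction.
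\end{proof}

\begin{lemma}\label{lem:global}
There are $n,C,\veps_1>0$ such that for every $x\in\omega\in\cC_1$ there is a copy $\cL_x\ni x$ with the following property. Let $R\geq1$ and $0\leq R^2\veps\leq\veps_1$. If every atom in $B(x,R+n)$ is unfaulted and has $\tau$ other atoms within $1+\veps$, then $\omega$ is $CR^2\veps$-close to $\cL_x$ in $B(x,R)$.
\end{lemma}

\begin{proof}
Let $n_0$ be given by Lemma \ref{lem:local} for the radius $R_0+10$, and put $n=n_0+1$. Let $y$ be an atom such that all atoms in $B(y,n_0)$ are unfaulted and have $\tau$ others within $1+\veps_y$. Here $\veps_y\leq\veps_1$ is taken as small as possible. Lemma \ref{lem:local} gives a close packing $\mathcal B\ni y$.

If $d=3$ and $\veps_1$ is small, then by \textbf{(F4)} every layer of $\mathcal B$ whose plane meets $B(y,R_0+7)$ is aligned with both layers two steps away. So in either dimension $\mathcal B$ agrees in that ball with a copy $\cL_y\ni y$. The packing $\omega$ is $C\veps_y$-close to $\cL_y$ in $B(y,R_0+6)$. This defines $\cL_x$, independently of $R$, whenever the assertion is not vacuous.

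Let $z\in B(x,R)$. Divide $[x,z]$ by points $z_0=x,\dots,z_J=z$ at spacing at most one, with $J\leq2R$. Starting from $y_0=x$, we choose atoms $y_i$ with $|y_i-z_i|<1$. The atom $y_{i+1}$ exists by \textbf{(F3)}, because $\omega$ is close to $\cL_{y_i}$ near $z_{i+1}$. The copies $\cL_{y_i}$ and $\cL_{y_{i+1}}$ are $C\veps$-close in $B(y_i,R_0)$.

Composing the isometries from Lemma \ref{lem:copies}, we obtain $\cL_{y_J}=\Psi\cL_x$, where $\Psi$ and $\Psi^{-1}$ move each point of $B(x,R+1)$ by at most $CR^2\veps$. Since $\omega$ is $C\veps$-close to $\cL_{y_J}$ in $B(z,2)$, a point $z$ belonging to one of $\omega$ and $\cL_x$ is within $CR^2\veps$ of the other.
\end{proof}

\section{Crystallization}\label{sec:cryst}

\subsection{Main results}

From now on $a$ is large, and $\cL$ and all notions of Section \ref{sec:geom} are scaled by $a$. Let $E_*=\inf\sigma(H_\cL)$. Let $u_*$ be the positive periodic solution of $H_\cL u_*=E_*u_*$ for which $u_*^2$ has mean one. It is continuous and invariant under the symmetries of $\cL$.

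We measure the local distance of a packing from the crystal by
\[
D_R(\omega,x)=\min\big\{1,\ \inf\{s\geq0\mid\omega\text{ is $s$-close in $B(x,R)$ to some copy of }\cL\}\big\}.
\]
By compactness, the infimum is attained and $D_R(\omega,\cdot)$ is lower semicontinuous. Clearly $D_R(\omega,x)\leq D_{R+|x-y|}(\omega,y)$.

\begin{theorem}\label{thm:super}
Assume \textbf{(V1)} and \textbf{(V2)}. There is $a_0>0$, depending only on $V$, such that the following holds for $a\geq a_0$. To every $\omega\in\cC_a$ one can assign a function $u_\omega\in H^2_{\rm loc}(\R^d)$ with these properties, where the constants do not depend on $\omega$.
\begin{enumerate}
\item[\textbf{(a)}] $C^{-1}\leq u_\omega\leq C$.
\item[\textbf{(b)}] For every $R>0$ there is $c_R>0$ such that $(H_\omega-E_*)u_\omega\geq c_RD_R(\omega,\cdot)$ almost everywhere.
\item[\textbf{(c)}] For every $\delta>0$ there are $R,s>0$ such that $|u_\omega(x)-u_*(\Psi^{-1}x)|\leq\delta$ whenever $\Psi$ is an isometry and $\omega$ is $s$-close to $\Psi\cL$ in $B(x,R)$.
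\end{enumerate}
\end{theorem}

Let $u\in H^2_{\rm loc}$ be bounded above and below by positive constants, and let $\psi=uf\in H^1$ be real with compact support. Integration by parts gives the ground state representation
\begin{equation}\label{eq:GSR}
\langle\psi,(H_\omega-E)\psi\rangle=\int u^2|\nabla f|^2+\int f^2\,u\,(H_\omega-E)u .
\end{equation}

\begin{corollary}\label{cor:cryst}
Let $a\geq a_0$ and $R>0$. There is $c_R'>0$ such that
\[
H_\omega\geq E_*+c_R'D_R(\omega,\cdot)\quad\text{for all }\omega\in\cC_a .
\]
In particular, $\min_{\omega\in\cC_a}\inf\sigma(H_\omega)=E_*$, and the only periodic minimizers are the copies of $\cL$.
\end{corollary}

\begin{proof}
The inequality follows from \eqref{eq:GSR} with $u=u_\omega$. If $\omega$ is a minimizer, then $\inf_xD_R(\omega,x)=0$ for all $R$. If $\omega$ is also periodic, we may restrict $x$ to a fixed bounded set. Hence $D_R(\omega,0)=0$ for all $R$, and $\omega$ is a copy by compactness.
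\end{proof}

The rest of this section proves Theorem \ref{thm:super}. In it, $C$ and $c$ denote positive constants depending only on $V$. The symbol $o(\cdot)$ refers to $a\to\infty$, uniformly in $\omega$ and in the atom considered.

\subsection{A single atom}

Put $\mu=m/2$ and $B=B(0,r_0)$, fix $\kappa_1\in(\kappa,\mu)$, and let $k\in[\kappa,\kappa_1]$. Let $G_k$ be the kernel of $(-\Delta+k^2)^{-1}$ and put
\[
g(x)=(1+|x|)^{-(d-1)/2}e^{-k|x|}.
\]
We regard radial functions also as functions of $r=|x|$. Both $G_k$ and $|\nabla G_k|$ are comparable to $g$ for $|x|\geq1$. Near the origin, $G_k\in L^2$ and $\nabla G_k\in L^{4/3}$. Moreover,
\begin{equation}\label{eq:shift}
g(x+y)\leq g(x)(1+|y|)e^{k|y|}.
\end{equation}

Let $Y$ be the real Banach space with norm
\[
\|\xi\|=\|\xi\|_{L^2(B)}+\|e^{\mu|\cdot|}\xi\|_{L^4(B^c)} .
\]
Note that $V\in Y$. For $z\in\R^d$ define
\[
K_k(z)\xi=-V\cdot(G_k*\xi)(\,\cdot+z),\qquad K_0=K_\kappa(0).
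\]
Let $\phi>0$ be the ground state of $-\Delta+V$. It is radial, bounded and continuous. Put $w=-V\phi$ and $\ell(\xi)=\int\phi\,\xi$. Then $\phi=G_\kappa*w$ and $\ell(w)=\int(|\nabla\phi|^2+\kappa^2\phi^2)$. We normalize $\phi$ so that $\ell(w)=1$. Finally, let $\chi$ be the positive multiple of the indicator function of $B$ with $\ell(\chi)=1$.

\begin{lemma}\label{lem:atom}
The following hold for $k,k'\in[\kappa,\kappa_1]$.
\begin{enumerate}
\item[\textbf{(a)}] $|G_k*\xi|\leq C\|\xi\|g$ and $\|K_k(z)\|\leq Cg(z)$.
\item[\textbf{(b)}] $\|K_k(z)-K_{k'}(z)\|\leq C|k-k'|$. If $|z|\geq2r_0+4$ and $|z-z'|\leq2$, then $\|K_k(z)-K_k(z')\|\leq Cg(z)|z-z'|$.
\item[\textbf{(c)}] There is a bounded operator $J$ on $Y$, commuting with the action of $O(d)$, such that $(1-K_0)J\xi=\xi-\ell(\xi)\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the convolution at distance one from the singularity of $G_k$. By \eqref{eq:shift} and H\"older's inequality, we obtain the first bound in \textbf{(a)}. In the same way,
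\[
|\nabla G_k*\xi(x)|\leq C\|\xi\|g(x)\quad\text{for }|x|\geq r_0+1 .
\]
Young's inequality gives $\|\nabla G_k*\xi\|_{L^4(B(0,r_0+1))}\leq C\|\xi\|$. For $y\notin B$ we have
\[
e^{\mu|y|}|V(y)|\,g(y+z)\leq Cg(z)(1+|y|)e^{-(\mu-k)|y|}.
\]
This gives the second bound in \textbf{(a)}.

It also gives $\|V\cdot(\nabla G_k*\xi)(\cdot+z)\|\leq Cg(z)\|\xi\|$ for $|z|\geq2r_0+2$. Indeed, the set $\{y\mid|y+z|\leq r_0+1\}$ then lies outside $B$, and on it $e^{\mu|y|}|V(y)|\leq Cg(z)$. Integrating along $[z,z']$ proves the second part of \textbf{(b)}. The first part follows from $\|G_k-G_{k'}\|_{L^2}\leq C|k-k'|$.

The map $\xi\mapsto G_\kappa*\xi$ is compact from $Y$ to $L^\infty$, since its values are bounded in $H^2$ and decay uniformly. Hence $K_0$ is compact. If $K_0\xi=\xi$, then $G_\kappa*\xi$ is a multiple of $\phi$, so $\ker(1-K_0)=\R w$. Also $\ell\circ K_0=\ell$ and $\ell(w)=1$. By the Fredholm alternative, $1-K_0$ is invertible on $\ker\ell$. Let $J\xi$ be this inverse applied to $\xi-\ell(\xi)\chi$.
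\end{proof}

Define
\[
t(z)=\ell(K_k(z)w)=(G_k*w*w)(z),\qquad \nu=\ell\big((K_k(0)-K_0)w\big).
\]
The function $t$ is radial. By Fourier transformation, $\nu=\langle w,(G_k-G_\kappa)*w\rangle\leq-c(k-\kappa)$, and $\nu=0$ for $k=\kappa$.

\begin{lemma}\label{lem:hop}
If $\kappa_1$ is close enough to $\kappa$, then $G_k*w\geq cg$ on $\R^d$. Moreover, there is $r_1$ such that for $r\geq r_1$,
\[
cg(r)\leq t(r)\leq Cg(r),\qquad-2\kappa\,t(r)\leq t'(r)\leq-\tfrac\kappa2\,t(r).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be $w$ or $w*w$, and put $\hat\xi=\int e^{\kappa y_1}\xi(y)\,dy$. As $|z|\to\infty$ and $k\to\kappa$,
\[
\frac{(G_k*\xi)(z)}{G_k(z)}\to\hat\xi,\qquad\frac{\partial_r(G_k*\xi)(z)}{G_k(z)}\to-\kappa\hat\xi .
\]
On $|y|\leq|z|/2$ this follows by dominated convergence. On the complement we use $|\xi(y)|\leq C|z|^de^{-\mu|z|}$, which is negligible compared with $g(z)$.

We have $\widehat{w*w}=\hat w^2$ and $\hat w=\lim_{|z|\to\infty}\phi(z)/G_\kappa(z)$. Outside a large ball, $G_\kappa+G_\mu$ is a subsolution for $-\Delta+V+\kappa^2$, because $|V|(G_\kappa+G_\mu)/G_\mu\to0$ at infinity. The maximum principle gives $\phi\geq cG_\kappa$ there, so $\hat w>0$. This proves all the assertions for large $|z|$. On bounded sets, $G_k*w\to\phi>0$ uniformly as $k\to\kappa$.
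\end{proof}

\subsection{Multiple scattering}

Put $\veps_a=e^{-0.9\kappa a}$ and restrict $k$ to $[\kappa,\kappa+\veps_a]$. For $\omega\in\cC_a$, define an operator $\cS$ on $\ell^\infty(\omega;Y)$ by
\[
\cS_{xx}=K_k(0)-K_0,\qquad\cS_{xy}=K_k(x-y)\quad(x\neq y).
\]
The operators $J$, $K_0$ and $\ell$ act on each component. Put $g^*(0)=\veps_a$ and $g^*(z)=g(z)$ for $z\neq0$, so that $\|\cS_{xy}\|\leq Cg^*(x-y)$.

A ball of radius $ja$ contains at most $Cj^d$ atoms. Hence, for every fixed $p\geq0$ and all large $a$,
\begin{equation}\label{eq:sums}
\sum_{y\in\omega}e^{p|x-y|/a}g^*(x-y)\leq C\veps_a,\qquad
\sum_{|y-x|>1.7a}e^{p|x-y|/a}g(x-y)\leq Cg(1.7a).
\end{equation}
Here and below, constants may also depend on $p$. In particular, $1-J\cS$ is invertible by a Neumann series. For $h\in\ell^\infty(\omega)$ define
\[
T_\omega h=\ell\big(\cS(1-J\cS)^{-1}(hw)\big)\in\ell^\infty(\omega).
\]

\begin{lemma}\label{lem:solution}
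Let $h\in\ell^\infty(\omega)$ and $f\in L^\infty(\R^d)$. Put $W=G_k*f$ and $\zeta_x=-V\cdot W(x+\cdot)$, and define
\begin{equation}\label{eq:u}
\xi=(1-J\cS)^{-1}(hw+J\zeta),\qquad u=W+\sum_{x\in\omega}(G_k*\xi_x)(\,\cdot-x).
\end{equation}
Then $u\in H^2_{\rm loc}\cap L^\infty$ and
\begin{equation}\label{eq:Hu}
(H_\omega+k^2)u=f-\sum_{x\in\omega}\ell\big((\cS\xi)_x+\zeta_x\big)\,\chi(\,\cdot-x).
\end{equation}
If $f=0$, the coefficient $\ell((\cS\xi)_x+\zeta_x)$ equals $(T_\omega h)_x$.
\end{lemma}

\begin{proof}
We have $(-\Delta+k^2)u=f+\sum_x\xi_x(\cdot-x)$, which is uniformly locally in $L^2$. Also $-V\cdot u(x+\cdot)=\zeta_x+K_0\xi_x+(\cS\xi)_x$. Thus
\[
(H_\omega+k^2)u=f+\sum_x\big((1-K_0)\xi-\cS\xi-\zeta\big)_x(\,\cdot-x).
\]
Since $\xi=hw+J(\cS\xi+\zeta)$ and $K_0w=w$, Lemma \ref{lem:atom}\,\textbf{(c)} gives \eqref{eq:Hu}.
\end{proof}

A \emph{path} from $x$ is a sequence $\pi=(x_0,\dots,x_j)$ of atoms with $x_0=x$ and $j\geq1$. Repetitions are allowed. Its length is $|\pi|=\sum_i|x_i-x_{i-1}|$. The Neumann series reads
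\[
(T_\omega h)_x=\sum_\pi\mathfrak t(\pi)h_{x_j},\qquad
\mathfrak t(\pi)=\ell\big(\cS_{x_0x_1}J\cS_{x_1x_2}\cdots J\cS_{x_{j-1}x_j}w\big).
\]
We split it as
\[
T_\omega=\nu+T_\omega'+T''_\omega,\qquad(T'_\omega h)_x=\sum_{0<|y-x|\leq1.7a}t(x-y)h_y .
\]
Thus $T''_\omega$ collects the paths with $j\geq2$ and those with $j=1$ and $|\pi|>1.7a$. We call these the \emph{remainder paths}. Put
\[
t_a=t(a),\qquad\varsigma=t\big(\sqrt{8/3}\,a\big)/t_a .
\]
Then $\varsigma=o(1)$, $\veps_a^2=o(g(1.7a))$ and $g(1.7a)=o(\varsigma t_a)$. By \eqref{eq:sums}, for any fixed $C'$ and $p$,
\begin{equation}\label{eq:rem}
\sum_{\text{remainder paths from }x}e^{p|\pi|/a}\,(C')^{\,j}\prod_{i=1}^jg^*(x_i-x_{i-1})=o(\varsigma t_a).
\end{equation}
So the remainder is smaller than the hopping at the distance $\sqrt{8/3}\,a$, which is the first distance that distinguishes the close packings from one another.

We now fix $k$. The construction is covariant under isometries, so $T'_\cL1$ and $T_\cL1$ are constant on $\cL$. Write $e_*=T_\cL'1$. Then
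\[
\tau t_a\leq e_*=(\tau+o(1))t_a,\qquad T_\cL1=\nu+e_*+o(t_a).
\]
The quantity $T_\cL1$ is continuous in $k$ and positive for $k=\kappa$. It is negative for $k=\kappa+\veps_a$, since $t_a=o(\veps_a)$. We choose $k$ such that
\begin{equation}\label{eq:k}
T_\cL1=0,\qquad\text{and hence}\qquad\nu=-(\tau+o(1))t_a .
\end{equation}

Apply Lemma \ref{lem:solution} to $\cL$ with $h=1$ and $f=0$. Then $\|\xi_x-w\|\leq C\veps_a$, so $G_k*\xi_x\geq cg$ by Lemmas \ref{lem:atom} and \ref{lem:hop}. The resulting function $u_\cL$ is a positive periodic solution of $(H_\cL+k^2)u_\cL=0$. Therefore $E_*=-k^2$, and $u_\cL$ is a positive multiple of $u_*$.

\subsection{Comparison with the crystal}

Let $x\in\omega$. Let $r_x$ be the distance from $x$ to its $\tau$-th nearest other atom, minus $a$. If this exceeds $1$, or if there is no such atom, set $r_x=1$. Define the \emph{defect}
\[
b_x=\begin{cases}\max\{r_x,\varsigma\}&\text{if $x$ is faulted},\\ r_x&\text{otherwise.}\end{cases}
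\]
With $c_0$ from Lemma \ref{lem:kiss}, define $\vartheta>0$ by $e^{\vartheta c_0-2\kappa}=\tau+3$, and put
\[
\bar b_x=\max_{y\in\omega}\,e^{-\vartheta|x-y|/a}\,b_y\in[0,1].
\]
Then
\begin{equation}\label{eq:slow}
b_y\leq\bar b_y\leq e^{\vartheta|x-y|/a}\,\bar b_x\qquad(x,y\in\omega).
\end{equation}

Let $n$ and $C\geq2$ be as in Lemma \ref{lem:global}. Choose $\vartheta_1$ such that $Cr^2e^{\vartheta(r+n)}\leq e^{\vartheta_1r}$ for all $r\geq1$, and put
\[
s_x(R)=e^{\vartheta_1R/a}\,\bar b_x/\varsigma .
\]
Suppose that $R\geq a$ and $s_x(R)\leq1$. By \eqref{eq:slow}, all defects in $B(x,R+na)$ are at most $e^{\vartheta(R/a+n)}\bar b_x$, which is less than $\varsigma$. So no atom there is faulted. Lemma \ref{lem:global}, scaled by $a$, shows that
\begin{equation}\label{eq:chart}
\omega\text{ is $s_x(R)$-close to $\cL_x$ in }B(x,R)\quad\text{whenever }R\geq a\text{ and }s_x(R)\leq1 .
\end{equation}

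\begin{lemma}\label{lem:site}
There is $c_1\in(0,1]$, depending only on $V$, such that
\[
-(T_\omega1)_x\geq c_1t_ab_x-o(t_a)\,\bar b_x\qquad(x\in\omega).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:k}, it suffices to prove the two estimates
\begin{align}
e_*-(T'_\omega1)_x&\geq c_1t_ab_x-o(t_a)\bar b_x,\label{eq:main}\\
|(T''_\omega1)_x-(T''_{\cL_x}1)_x|&\leq o(t_a)\bar b_x .\label{eq:far}
\end{align}

We start with \eqref{eq:main}. By Lemma \ref{lem:hop}, the $\tau$ atoms nearest to $x$ contribute to $(T'_\omega1)_x$ at most
\[
(\tau-1)t_a+t(a+r_x)\leq\tau t_a-ct_ar_x .
\]
Take $n$ from Lemma \ref{lem:local} for the radius $3$, and let $\beta$ be the largest defect in $B(x,na)$. By \eqref{eq:slow}, $\beta\leq C\bar b_x$.

Suppose first that $\beta=1$, so that $\bar b_x\geq c$. By Lemma \ref{lem:kiss}, the remaining atoms are farther than $(1+c_0)a$ from $x$, and they contribute $o(t_a)$. Since $e_*\geq\tau t_a$ and $b_x\leq r_x+o(1)$, we obtain \eqref{eq:main}.

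Suppose next that $\beta<1$. Then $\omega$ is $C\beta$-close in $B(x,3a)$ to a close packing containing $x$. If $d=2$, no further atom contributes, by \textbf{(F4)}. If $d=3$, the further atoms are six at distance $\sqrt2a+O(\beta)$ and $j\leq2$ at distance $\sqrt{8/3}\,a+O(\beta)$. Moreover, $j<2$ exactly when $x$ is faulted. Since $|t'|=o(t_a)$ on $[1.4a,\infty)$,
\[
e_*-(T_\omega'1)_x\geq ct_ar_x+(2-j)\varsigma t_a-o(t_a)\beta .
\]
This gives \eqref{eq:main}.

We turn to \eqref{eq:far}. If $s_x(a)\geq1$, then $\varsigma\leq C\bar b_x$, and \eqref{eq:far} follows from \eqref{eq:rem}. If $\bar b_x=0$, then $\omega=\cL_x$ by \eqref{eq:chart}. In the remaining case, let $R_*>a$ satisfy $s_x(R_*)=1$.

By \eqref{eq:chart}, the nearest-point map $\iota:\omega\cap B(x,R_*)\to\cL_x$ is injective and fixes $x$. It satisfies $|\iota y-y|\leq s_x(|y-x|)\leq1$, and its image contains $\cL_x\cap B(x,R_*-1)$. By \textbf{(F4)}, a path $\pi$ in $B(x,R_*)$ is a remainder path if and only if $\iota\pi$ is. Changing one factor at a time and using Lemma \ref{lem:atom}\,\textbf{(b)}, we get
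\begin{equation}\label{eq:pathdiff}
|\mathfrak t(\pi)-\mathfrak t(\iota\pi)|\leq s_x(|\pi|)\,C^j\prod_ig^*(x_i-x_{i-1}).
\end{equation}
A path in $\omega$ or in $\cL_x$ that is not matched in this way has $|\pi|\geq R_*-1$, so $s_x(|\pi|)\geq1/2$. For such a path, $|\mathfrak t(\pi)|$ itself is bounded by the right side of \eqref{eq:pathdiff}. Summing by means of \eqref{eq:rem} with $p=\vartheta_1$, we obtain the bound $o(\varsigma t_a)\,\bar b_x/\varsigma$. This is \eqref{eq:far}.
\end{proof}

The right side in Lemma \ref{lem:site} may be negative at an atom with no defect that lies near a defective one. We correct this by lowering $h$ around the defects.

\begin{lemma}\label{lem:h}
Let $c_2=c_1/(2\tau+2)$ and $h=1-c_2\bar b$. For large $a$, we have $-(T_\omega h)_x\geq ct_a\bar b_x$ for all $x\in\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:rem}, \eqref{eq:k} and \eqref{eq:slow},
\[
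(T_\omega\bar b)_x=-(\tau+o(1))t_a\bar b_x+(T_\omega'\bar b)_x,\qquad(T'_\omega\bar b)_x\geq0 .
\]
If $b_x=\bar b_x$, Lemma \ref{lem:site} gives
\[
-(T_\omega h)_x\geq(c_1-c_2\tau-o(1))t_a\bar b_x\geq\tfrac12c_1t_a\bar b_x .
\]

If $b_x<\bar b_x$, then $r_x<1$, and the maximum defining $\bar b_x$ is attained at some $y\neq x$. By Lemma \ref{lem:kiss}, there is an atom $x'$ with $|x'-x|\leq a+1$ and $|x'-y|\leq|x-y|-c_0a$. Thus $\bar b_{x'}\geq e^{\vartheta c_0}\bar b_x$. Since $t(a+1)\geq e^{-2\kappa}t_a$, we obtain $(T'_\omega\bar b)_x\geq(\tau+3)t_a\bar b_x$. Hence $-(T_\omega h)_x\geq(3c_2-o(1))t_a\bar b_x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}

Put
\[
D(z)=\sup_{R\geq a}e^{-\vartheta_1R/a}D_R(\omega,z)\in[0,1].
\]
By \eqref{eq:chart}, $D_R(\omega,x)\leq s_x(R)$ for all $R\geq a$ and $x\in\omega$. Hence $D(z)\leq e^{\vartheta_1|z-x|/a}\,\bar b_x/\varsigma$ for every $z\in\R^d$ and $x\in\omega$.

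Define $u_\omega$ by \eqref{eq:u}, with $h$ from Lemma \ref{lem:h} and $f=\eta\varsigma t_aD$. Here $\eta>0$ is a small constant depending only on $V$. For large $a$,
\[
0\leq W(x+y)\leq C\eta t_a\bar b_xe^{\kappa|y|/2},\qquad\text{so}\qquad\|\zeta_x\|\leq C\eta t_a\bar b_x .
\]
By \eqref{eq:sums} and \eqref{eq:slow}, the operators $\cS$ and $(1-J\cS)^{-1}$ preserve bounds of this form. The coefficients in \eqref{eq:Hu} therefore satisfy
\[
-\ell\big((\cS\xi)_x+\zeta_x\big)\geq-(T_\omega h)_x-C\eta t_a\bar b_x\geq0
\]
if $\eta$ is small. Since $\chi\geq0$ and $E_*=-k^2$, we get $(H_\omega-E_*)u_\omega\geq\eta\varsigma t_aD$. This proves \textbf{(b)}.

Next, $\|\xi_x-h_xw\|\leq C\veps_a$ and $1/2\leq h_x\leq1$. Hence $cg\leq G_k*\xi_x\leq Cg$. So $u_\omega$ is bounded above, and it is bounded below within distance $3a$ of $\omega$. If $z$ is farther than $3a$ from $\omega$, then $D_a(\omega,\cdot)=1$ on $B(z,a)$ by \textbf{(F3)}. Thus $W(z)$ is bounded below. This proves \textbf{(a)}, with a constant depending on $a$.

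For \textbf{(c)} we may take $x=0$. Let $\omega_j$ be $1/j$-close to $\Psi_j\cL$ in $B(0,j)$. By compactness we may assume that $\Psi_j\to\Psi$. Then $\omega_j$ converges locally to $\Psi\cL$. On bounded sets, $\bar b$, $D$, $W$ and $\|\zeta_y\|$ tend to zero, and $h$ tends to one.

Expand $u_{\omega_j}(0)$ in the Neumann series. Each term converges by Lemma \ref{lem:atom}, and the series is dominated by \eqref{eq:sums}. Hence $u_{\omega_j}(0)\to u_\cL(\Psi^{-1}0)$, and so $u_{\omega_j}(0)-u_\cL(\Psi_j^{-1}0)\to0$. Multiplying all $u_\omega$ by the constant $u_*/u_\cL$ gives \textbf{(c)}. \qed

\section{Asymptotics of the IDS}\label{sec:IDS}

\subsection{Main results}

In this section we assume \textbf{(U1)}, \textbf{(U2)}, \textbf{(V1)}, \textbf{(V2)} and $a\geq a_0$. Constants may now depend on $a$ and $U$.

Let $\langle\cdot\rangle$ denote the mean of a periodic function. Define a positive definite matrix $A$ by
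\begin{equation}\label{eq:A}
p\cdot Ap=\min_{v}\big\langle u_*^2\,|p+\nabla v|^2\big\rangle\qquad(p\in\R^d),
\end{equation}
where $v\in H^1_{\rm loc}$ has the periods of $\cL$. This is the usual effective tensor: the lowest band function of $H_\cL$ is $E_*+p\cdot Ap+o(|p|^2)$.

Let $j_d^2$ be the principal Dirichlet eigenvalue of $-\Delta$ in the unit ball. Thus $j_2$ is the first zero of the Bessel function $J_0$, and $j_3=\pi$. On the ellipsoid
\[
\cE=\{x\in\R^d\mid x\cdot A^{-1}x<j_d^2\},
\]
the operator $-\Div A\nabla$ has principal Dirichlet eigenvalue one. Let $\varrho$ be the number of points of $\cL$ per unit volume, and set
\[
\alpha=d\varrho|\cE|=
\begin{cases}
\dfrac{4\pi j_2^2}{\sqrt3\,a^2}\sqrt{\det A}&(d=2),\\[2ex]
\dfrac{4\sqrt2\,\pi^4}{a^3}\sqrt{\det A}&(d=3).
\end{cases}
\]

\begin{theorem}[Lifshitz tail]\label{thm:IDS}
For every stationary Gibbs measure, $N(E)=0$ for $E<E_*$, and
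\[
\log N(E_*+\veps)\sim-\alpha\,\veps^{-d/2}|\log\veps|\quad(\veps\downarrow0).
\]
\end{theorem}

Let $M$ be so large that $\Lambda_M$ contains the closure of $\cE$, and define the event
\[
\mathcal A_L=\{\omega\in\cC_a\mid\lambda_\omega(\Lambda_{ML})\leq E_*+L^{-2}\}.
\]

\begin{theorem}[Optimal fluctuation]\label{thm:shape}
Fix $\delta,R>0$. Conditionally on $\mathcal A_L$, with probability tending to one as $L\to\infty$, there are $x_0\in\R^d$ and $O\in O(d)$ such that $\cE'=x_0+LO\cE$ has the following properties.
\begin{enumerate}
\item[\textbf{(a)}] The normalized Dirichlet ground state $\psi$ of $H_\omega$ on $\Lambda_{ML}$ satisfies $\int_{\cE'}\psi^2\geq1-\delta$.
\item[\textbf{(b)}] For all $x\in\cE'$ outside a set of volume at most $\delta L^d$, the packing $\omega$ is $\delta$-close in $B(x,R)$ to a translate of $O\cL$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Principal eigenvalue]\label{thm:quenched}
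Almost surely, $\inf\sigma(H_\omega)=E_*$ and
\[
\lambda_\omega(\Lambda_n)-E_*\sim\Big(\frac{2\alpha}{d^2}\,\frac{\log\log n}{\log n}\Big)^{2/d}\quad(n\to\infty).
\]
\end{theorem}

\begin{remark}
Neither $a_0$ nor $\alpha$ depends on $U$ or on the choice of the Gibbs measure. The reason is that $U$ changes the probability of a crystal of diameter $L$ only by a factor $e^{O(L^d)}$, whereas placing its atoms costs $e^{-cL^d\log L}$. In the setting of \cite{N1,N2}, by contrast, a pair interaction enters the leading constant.
\end{remark}

\begin{remark}
The proof gives no explicit value of $a_0$. It does not cover small cores, wells without a bound state, or the case $m\leq2\kappa$. We do not claim that $\cL$ is optimal in those cases.
\end{remark}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
For every $\delta>0$ and all large $L$, there is an event $\mathcal A_L'\subset\mathcal A_L$, depending only on $\omega\cap\Lambda_{ML}$, such that
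\[
\inf_{\gamma\in\cC_a}\log P^{Gib}_{\Lambda_{ML},\gamma}(\mathcal A'_L)\geq-2\alpha(1+3\delta)^dL^d\log L .
\]
\end{proposition}

\begin{proof}
We may assume that $(1+3\delta)\cE\subset\Lambda_M$. Choose $F\in C_0^\infty((1+\delta)\cE)$ with $\int F^2=1$ and $\int\nabla F\cdot A\nabla F<1$. Let $v=(v_1,\dots,v_d)$ consist of smooth periodic approximations of the minimizers in \eqref{eq:A} for the coordinate vectors. Put
\[
\psi(x)=u_*(x)\big(F(x/L)+L^{-1}v(x)\cdot(\nabla F)(x/L)\big).
\]
By \eqref{eq:GSR} and periodic averaging, if the approximations are good enough, there is $q<1$ such that
\begin{equation}\label{eq:trial}
\textstyle\int\psi^2=(1+o(1))L^d,\qquad\langle\psi,(H_\cL-E_*)\psi\rangle=(q+o(1))L^{d-2}.
\end{equation}

Put $s=L^{-2}/\log L$ and $\cL^L=\cL\cap(1+2\delta)L\cE$. Let $\mathcal A_L'$ be the event that $\omega\cap\Lambda_{ML}$ consists of exactly one point in each ball $B((1+s)x,s)$, $x\in\cL^L$. Such points are at least $(1+s)a-2s\geq a$ apart, and they are far from the boundary of $\Lambda_{ML}$. By Lemma \ref{lem:density}, for every $\gamma$,
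\[
P^{Gib}_{\Lambda_{ML},\gamma}(\mathcal A_L')\geq e^{-CL^d}|B(0,s)|^{\#\cL^L}.
\]
Since $\#\cL^L\sim(1+2\delta)^d\varrho|\cE|L^d$, this is the required bound.

For $\omega\in\mathcal A'_L$ we use the trial function $\psi(\cdot/(1+s))$. The dilation changes the squared norm and the kinetic energy by $O(sL^d)$. An atom at $(1+s)x+z$, with $|z|<s$, contributes
\[
\int V(y)\,\psi\Big(x+\frac{y+z}{1+s}\Big)^2dy
\]
to the potential energy. This differs from $\int V(y)\psi(x+y)^2dy$ by $O(s)$. To see this, integrate $\nabla(\psi^2)$ along the segment between the two arguments, which has length at most $s(1+|y|)$. Then use \textbf{(V1)} and the fact that $\nabla(\psi^2)$ is uniformly locally in $L^2$.

The points of $\cL\setminus\cL^L$ and of $\omega\setminus\Lambda_{ML}$ are at distance at least $cL$ from the supports of the trial functions. Their total contribution is $O(e^{-cL})$. Since $sL^d=o(L^{d-2})$, \eqref{eq:trial} gives $\lambda_\omega(\Lambda_{ML})\leq E_*+(q+o(1))L^{-2}$. Hence $\mathcal A_L'\subset\mathcal A_L$.
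\end{proof}

\subsection{Upper bound}

Put $s_L=L^{-2}\log L$. Given $R$, tile $\R^d$ by the cubes $Q=\Lambda_R(z_Q)$ with $z_Q\in R\Z^d$. We call $Q$ \emph{good} if $D_{2R}(\omega,z_Q)\leq s_L$. Let $\cG_{R,L}(\omega)$ be the union of the good cubes that meet $\Lambda_{ML}$. We first bound the probability that this set is large, and then show that it is large on $\mathcal A_L$.

\begin{lemma}\label{lem:entropy}
For every $\delta\in(0,1)$ there is $R$ such that, for all $v>0$,
\[
\varlimsup_{L\to\infty}\frac{\log\PG(|\cG_{R,L}|\geq vL^d)}{L^d\log L}\leq-2(1-\delta)d\varrho v .
\]
\end{lemma}

\begin{proof}
Write $s=s_L$. For each cube $Q$ there is a family of at most $C_Rs^{-6}$ copies such that every copy is $s$-close to one of them in $B(z_Q,2R)$. This holds because the isometry group has dimension at most six.

If $Q$ is good, then for some member of this family, every point at distance more than one from $Q^c$ has a point of $\omega\cap Q$ within $2s$. For large $R$ there are at least $(1-\delta/2)\varrho R^d$ such points, and the balls of radius $2s$ around them are disjoint. So goodness implies an event which depends only on $\omega\cap Q$ and has Poisson probability at most
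\[
C_Rs^{-6}(Cs^d)^{(1-\delta/2)\varrho R^d}\leq s^{(1-\delta)d\varrho R^d}.
\]
The last inequality holds when first $R$ and then $L$ is large.

Under the Poisson law these events are independent. There are at most $e^{CL^d}$ ways to choose the good cubes. By Lemma \ref{lem:density} for $\Lambda_{2ML}$, the probability in question is at most $e^{CL^d}s^{(1-\delta)d\varrho vL^d}$.
\end{proof}

The next lemma is a standard estimate from homogenization (cf.\ \cite{JKO}).

\begin{lemma}\label{lem:cell}
Let $\delta>0$ and let $R$ be large enough. Let $Q$ be a cube of side $R$ with any position and orientation, let $f\in H^1(Q)$, and let $p$ be the mean of $\nabla f$ over $Q$. Then
\[
\int_Qu_*^2|\nabla f|^2\geq(1-\delta)|Q|\,p\cdot Ap .
\]
\end{lemma}

\begin{proof}
Let $v$ be the minimizer in \eqref{eq:A} and put $X=u_*^2(p+\nabla v)$. Then $\Div X=0$, $\langle X\rangle=Ap$ and $\langle u_*^{-2}|X|^2\rangle=p\cdot Ap$. By Fourier series, $X=Ap+\Div\Sigma$, where $\Sigma$ is a periodic antisymmetric matrix field in $H^1_{\rm loc}$ that depends linearly on $p$.

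Let $\varphi\in C_0^\infty(Q)$ satisfy $0\leq\varphi\leq1$ and $|\nabla\varphi|\leq C$, and let it equal one at distance at least one from $\partial Q$. Put $\tilde X=Ap+\Div(\varphi\Sigma)$. The field $\Div(\varphi\Sigma)$ is divergence-free and compactly supported in $Q$. Therefore
\[
\int_Q\tilde X\cdot\nabla f=|Q|\,p\cdot Ap,\qquad\int_Qu_*^{-2}|\tilde X|^2\leq|Q|\,p\cdot Ap+CR^{d-1}|p|^2 .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

In three dimensions $A$ need not be a multiple of the identity. We must therefore rule out a gain from letting the orientation of the crystal vary in space. This is the main point of the following proposition.

\begin{proposition}\label{prop:FK}
Let $L=L_n\to\infty$ and $\omega_n\in\mathcal A_{L}$. Let $\psi_n\geq0$ be the normalized Dirichlet ground states on $\Lambda_{ML}$. Along a subsequence, there is a measurable set $\Omega\subset\Lambda_M$ with the following properties.
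\begin{enumerate}
\item[\textbf{(a)}] $\int_{(L\Omega)^c}\psi_n^2\to0$, and $|\Omega\setminus L^{-1}\cG_{R,L}(\omega_n)|\to0$ for every $R$.
\item[\textbf{(b)}] $|\Omega|\geq|\cE|$.
\item[\textbf{(c)}] If $|\Omega|=|\cE|$, then $\Omega=x_0+O\cE$ up to a null set, for some $x_0\in\R^d$ and $O\in O(d)$. Moreover, for all $\delta,R>0$, the set of $x\in\Omega$ such that $\omega_n$ is not $\delta$-close in $B(Lx,R)$ to a translate of $O\cL$ has measure tending to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} Put $u_n(x)=u_{\omega_n}(Lx)$ and $F_n(x)=L^{d/2}\psi_n(Lx)/u_n(x)$. By \eqref{eq:GSR} and Theorem \ref{thm:super}, for every $R$,
\begin{equation}\label{eq:bounds}
\int u_n^2F_n^2=1,\qquad\int u_n^2|\nabla F_n|^2\leq1,\qquad\int D_R(\omega_n,Lx)F_n(x)^2\,dx\leq C_RL^{-2}.
\end{equation}
Along a subsequence, $F_n\to F$ weakly in $H_0^1(\Lambda_M)$, strongly in $L^2$, and almost everywhere. Let $\Omega=\{F>0\}$. The first assertion of \textbf{(a)} follows.

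On a cube of side $R$ that is not good, $D_{3R}(\omega_n,\cdot)>s_L$. By \eqref{eq:bounds}, the integral of $F_n^2$ over the rescaled cubes of this kind is at most $C_{3R}/\log L$. The same integral of $F^2$ thus tends to zero. This proves the second assertion of \textbf{(a)}.

Let $\delta>0$, and take first $R$ and then $n$ large. By Theorem \ref{thm:super}\,\textbf{(c)}, the mean of $u_{\omega_n}^2$ over each good cube is within $\delta$ of one. Together with \textbf{(a)}, this shows that $u_n^2\to1$ weakly-$*$ in $L^\infty(\Omega)$. Hence $\int F^2=1$.

\emph{Step 2: The orientation.} Let $P$ be the finite group of linear parts of the symmetries of $\cL$. Embed the compact manifold $\cO=O(d)/P$ smoothly in a Euclidean space. A copy $x_0+O\cL$ has a well-defined orientation $\theta=OP\in\cO$. Its effective tensor $A_\theta=OAO^T$ depends only on $\theta$, and does so continuously.

To each $z\in\Z^d$ assign the orientation of a copy that is closest to $\omega_n$ in $B(z,R_0a+1)$. If $D_{R_0a+1}(\omega_n,z)=1$, assign any orientation. Interpolate these values by a fixed smooth $\Z^d$-periodic partition of unity subordinate to the balls $B(z,2)$. Call the result $\Theta$, and put $R_1=R_0a+3$.

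Suppose that $\omega_n$ is $s$-close in $B(x,R_1)$ to a copy with orientation $\theta$, where $s<1$. By Lemma \ref{lem:copies}, the orientations assigned to the points $z\in B(x,2)$ are within $Cs$ of $\theta$. Hence
\begin{equation}\label{eq:Theta}
|\Theta(x)-\theta|+|\nabla\Theta(x)|\leq Cs .
\end{equation}
In particular, $|\nabla\Theta|\leq CD_{R_1}(\omega_n,\cdot)\leq C$ everywhere. For $\Theta_n(x)=\Theta(Lx)$, the last bound in \eqref{eq:bounds} gives
\begin{equation}\label{eq:Thetan}
\int|\nabla\Theta_n|^2F_n^2\leq C,\qquad\int|\nabla\Theta_n|\,F_n^2\leq C/L .
\end{equation}
So $\Theta_nF_n$ is bounded in $H^1_0(\Lambda_M)$. Along a further subsequence, $\Theta_n$ converges almost everywhere on $\Omega$ to a function $\theta$. By \textbf{(a)} and \eqref{eq:Theta}, $\theta$ takes values in $\cO$.

Let $\varphi$ be a smooth function on the ambient Euclidean space. By \eqref{eq:Thetan}, $Z_n=\varphi(\Theta_n)F_n$ converges to $Z=\varphi(\theta)F$ weakly in $H_0^1$ and strongly in $L^2$. Moreover,
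\[
F_n\nabla Z_n-Z_n\nabla F_n=F_n^2\,\nabla\big(\varphi(\Theta_n)\big)\to0\quad\text{in }L^1 .
\]
Therefore $F\nabla Z=Z\nabla F$. Both gradients vanish almost everywhere outside $\Omega$, so $\nabla Z=\varphi(\theta)\nabla F$. By bounded almost everywhere approximation, this extends to indicator functions. That is, for every Borel set $S\subset\cO$,
\begin{equation}\label{eq:grain}
F_S:=\mathbf 1_S(\theta)F\in H_0^1(\Lambda_M),\qquad\nabla F_S=\mathbf 1_S(\theta)\nabla F .
\end{equation}

\emph{Step 3: The energy.} Let $\delta>0$ and let $R\geq R_1$ be large. Let $p_n$ be the piecewise constant field formed by the means of $\nabla F_n$ over the cubes $L^{-1}Q$. It converges weakly in $L^2$ to $\nabla F$.

For a good cube $Q$, let $\theta_Q$ be the orientation of a copy realizing $D_{2R}(\omega_n,z_Q)$. Put $B_n=A_{\theta_Q}^{1/2}$ on $L^{-1}Q$ if $Q$ is good, and $B_n=0$ otherwise. Theorem \ref{thm:super}\,\textbf{(c)}, Lemma \ref{lem:cell} and \eqref{eq:bounds} give, for large $n$,
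\[
(1-2\delta)\int|B_np_n|^2\leq\int u_n^2|\nabla F_n|^2\leq1 .
\]
By \textbf{(a)} and \eqref{eq:Theta}, $B_n\to A_\theta^{1/2}$ boundedly and in measure on $\Omega$. So $B_np_n\to A_\theta^{1/2}\nabla F$ weakly in $L^2(\Omega)$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{eq:energy}
\int_\Omega\nabla F\cdot A_\theta\nabla F\leq1=\int F^2 .
\end{equation}

\emph{Step 4: The Faber--Krahn inequality.} Partition $\cO$ into finitely many small Borel sets $S$, each containing a point $\theta_S$ such that $A_{\theta'}\geq(1-\delta)A_{\theta_S}$ for all $\theta'\in S$. Put $\Omega_S=\{x\in\Omega\mid\theta(x)\in S\}$. After a linear change of variables, the Faber--Krahn inequality gives
\[
\int_{\Omega_S}\nabla F_S\cdot A_\theta\nabla F_S\geq(1-\delta)\Big(\frac{|\cE|}{|\Omega_S|}\Big)^{2/d}\int F_S^2
\]
whenever $|\Omega_S|>0$. Sum over $S$, using \eqref{eq:grain} and \eqref{eq:energy}. We find that $|\Omega_S|\geq(1-\delta)^{d/2}|\cE|$ for some $S$.

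Now let $\delta$ and the diameters of the sets $S$ tend to zero. By compactness, there is $\theta_0=OP$ with
\[
|\{x\in\Omega\mid\theta(x)=\theta_0\}|\geq|\cE| .
\]
This proves \textbf{(b)}.

If $|\Omega|=|\cE|$, then $\theta=\theta_0$ almost everywhere on $\Omega$. Make the linear change of variables that turns $A_{\theta_0}$ into the identity. By \eqref{eq:energy}, the symmetric decreasing rearrangement of $F$ is the Dirichlet ground state of a ball, and equality holds in the P\'olya--Szeg\H o inequality. The gradient of that ground state is nonzero almost everywhere in the ball. By the Brothers--Ziemer theorem \cite{BZ}, $F$ is a translate of its rearrangement. So $\Omega$ is a translate of $O\cE$. The last assertion of \textbf{(c)} follows from \textbf{(a)}, \eqref{eq:Theta} and $\Theta_n\to\theta_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:IDS}--\ref{thm:quenched}}

Fix $\delta>0$ and take $R$ from Lemma \ref{lem:entropy}. For all large $L$, every $\omega\in\mathcal A_L$ satisfies $|\cG_{R,L}(\omega)|\geq(1-\delta)|\cE|L^d$. Otherwise a sequence of exceptions would contradict Proposition \ref{prop:FK}\,\textbf{(a)} and \textbf{(b)}. Lemma \ref{lem:entropy} and Proposition \ref{prop:lower} now give
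\begin{equation}\label{eq:LD}
\log\PG(\mathcal A_L)\sim-2\alpha L^d\log L\quad(L\to\infty)
\end{equation}
for every admissible $M$.

\begin{proof}[Proof of Theorem \ref{thm:IDS}]
By Corollary \ref{cor:cryst}, $N$ vanishes below $E_*$. Lemma \ref{lem:IMS}\,\textbf{(b)} gives
\[
N(E_*+L^{-2})\geq(ML)^{-d}\PG(\mathcal A_L),\qquad N\big(E_*+(1-C_0M^{-2})L^{-2}\big)\leq C\PG(\mathcal A_L).
\]
Apply \eqref{eq:LD} and then let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Lemma \ref{lem:entropy} and \eqref{eq:LD}, for each integer $i\geq1$ there is a radius $R^{(i)}$ such that
\[
\PG\big(|\cG_{R^{(i)},L}|\geq(1+1/i)|\cE|L^d\ \big|\ \mathcal A_L\big)\to0\quad(L\to\infty).
\]
Suppose that the theorem is false. By a diagonal argument, we find $L_n\to\infty$ and $\omega_n\in\mathcal A_{L_n}$ for which no ellipsoid has the stated properties, and such that
\[
|\cG_{R^{(i)},L_n}(\omega_n)|\leq(1+1/i)|\cE|L_n^d\quad\text{for all }i\leq n .
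\]
Proposition \ref{prop:FK}\,\textbf{(a)} and \textbf{(b)} give $|\Omega|=|\cE|$. By parts \textbf{(a)} and \textbf{(c)} of that proposition, the ellipsoid $L_n(x_0+O\cE)$ has the stated properties for large $n$ in the subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
Define $l_n$ by $l_n^d=d^2\log n/(2\alpha\log\log n)$. Then $2\alpha l_n^d\log l_n\sim d\log n$, and we must show that $\lambda_\omega(\Lambda_n)-E_*\sim l_n^{-2}$. Since $\lambda_\omega(\Lambda_n)$ is monotone and $l_{2n}\sim l_n$, it suffices to let $n$ run through the powers of two. Fix $\delta\in(0,1)$.

First take $L=(1+\delta)l_n$. By Lemma \ref{lem:IMS}\,\textbf{(a)}, stationarity and \eqref{eq:LD},
\[
\PG\big(\lambda_\omega(\Lambda_n)\leq E_*+(1-C_0M^{-2})L^{-2}\big)\leq Cn^d\,\PG(\mathcal A_L)=n^{d-d(1+\delta)^d+o(1)} .
\]

Next take $L=(1-\delta)l_n$. The cube $\Lambda_n$ contains $n^{d-o(1)}$ disjoint translates of $\Lambda_{ML}$. Fix $\delta'>0$ with $q=(1-\delta)^d(1+4\delta')^d<1$, and apply Proposition \ref{prop:lower} with $\delta'$. Given the configuration outside one of these cubes, the corresponding translate of $\mathcal A_L'$ has probability at least $n^{-dq}$ for large $n$. Conditioning successively, we obtain
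\[
\PG\big(\lambda_\omega(\Lambda_n)>E_*+L^{-2}\big)\leq\exp\big(-n^{d(1-q)-o(1)}\big).
\]

Both bounds are summable over the powers of two. Apply the Borel--Cantelli lemma, and let $\delta\to0$ and $M\to\infty$ along sequences. This proves the asymptotic formula. Finally, $E_*\leq\inf\sigma(H_\omega)\leq\lambda_\omega(\Lambda_n)$ for every $n$.
\end{proof}

\end{document}
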